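\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\theoremstyle{plain}
\newtheorem{theor}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{exam}{Example}
\newcommand{\K}{\mathcal K}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\sign}{\operatorname{sign}}

\begin{document}

\begin{center}
{\large\bf An elementary approach to interpolation of subspaces\\
generated by the Rademacher system}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
S.V.~Astashkin proved that the $\K$-functional of a Rademacher series in the
couple $(L_\infty,G)$ is equivalent to the $\K$-functional of its coefficients
in $(l_1,l_2)$. We derive this theorem from one exponential integral and one
truncation of the coefficients. No lower estimate of tails or of high moments,
no formula for a $\K$-functional, and no duality is needed. A refinement of the
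argument gives the best constants. The resulting one-to-one correspondence
between function spaces and coefficient spaces is also proved directly.
\end{abstract}

\begin{center}
{\large\bf 1. Introduction}
\end{center}

Let $r_k(s)=\sign\sin 2^{k-1}\pi s$ $(k=1,2,\dots;\ 0\le s\le1)$ be the
Rademacher functions, numbered as in \cite{A1}. For a real sequence
$a=(a_k)\in l_2$ put
$$
Ta=\sum_{k=1}^\infty a_kr_k .
$$
The series converges in $L_2$ and almost everywhere, and
\begin{equation}\label{basic}
\|Ta\|_{L_2}=\|a\|_2,\qquad \|Ta\|_{L_\infty}\le\|a\|_1 .
\end{equation}

The Orlicz space $L_N$, where $N(v)=e^{v^2}-1$, carries the norm
$$
\|x\|_{L_N}=\inf\Bigl\{u>0:\ \int_0^1\exp(x^2/u^2)\,ds\le2\Bigr\}.
$$
We write $G$ for the closure of $L_\infty$ in $L_N$, with the same norm. The
definition and the inequality $v^2\le N(v)$ give
\begin{equation}\label{emb}
\|x\|_{L_2}\le\|x\|_G\le(\ln2)^{-1/2}\|x\|_{L_\infty}.
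\end{equation}
The place of $G$ among rearrangement invariant spaces (r.i.s.'s) was found by
V.A.~Rodin and E.M.~Semenov \cite{RS}. As usual, $\asymp$ denotes a two-sided
estimate with constants independent of the variables.

\medskip
\noindent{\bf Theorem A.} {\it An r.i.s.\ $X$ on $[0,1]$ satisfies
$\|Ta\|_X\asymp\|a\|_2$ exactly when it contains $G$.}
\medskip

Spaces smaller than $G$ are studied with the Peetre functional
$$
\K(t,x;X_0,X_1)=\inf\{\|x_0\|_{X_0}+t\|x_1\|_{X_1}:\ x=x_0+x_1,\ x_i\in X_i\}.
$$
Only two couples occur below, so we abbreviate
$$
\K(t,x)=\K(t,x;L_\infty,G),\qquad \K_{1,2}(t,a)=\K(t,a;l_1,l_2).
$$
The following statement is the main theorem of S.V.~Astashkin's paper
\cite{A1}, here with explicit constants. It says that $(T(l_1),T(l_2))$ is a
$\K$-subcouple of $(L_\infty,G)$.

\begin{theor}
For every $a\in l_2$ and every $t>0$,
\begin{equation}\label{main}
\frac1{\sqrt2}\,\K_{1,2}(t,a)\le\K(t,Ta)\le\sqrt{\frac83}\,\K_{1,2}(t,a).
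\end{equation}
\end{theor}

In Section 3 we replace $1/\sqrt2$ by $1$ and show that the constants $1$ and
$\sqrt{8/3}$ are best possible.

The substance of Theorem 1 is the left inequality. In \cite{A1} it is obtained
from T.~Holmstedt's formula \cite{Ho}, the formula for the $\K$-functional of
a couple of Marcinkiewicz spaces, and a theorem of S.~Montgomery-Smith
\cite{MS}.

\medskip
\noindent{\bf Theorem B.} {\it For some absolute constant $A$, all nonzero
$a\in l_2$ and all $t>0$,}
$$
\meas\{|Ta|>A^{-1}\K_{1,2}(t,a)\}\ge A^{-1}e^{-At^2}.
$$

One may start instead from P.~Hitczenko's equivalence
$\|Ta\|_{L_p}\asymp\K_{1,2}(\sqrt p,a)$, $p\ge1$ \cite{Hi}. P.~Hitczenko and
S.~Kwapie\'n \cite{HK} simplified the proofs of both these results. In
\cite{A2}, lower moment estimates of this kind are proved for more general
systems by means of Riesz products. The book \cite{A3} is a general reference
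for the subject.

We use neither Theorems A and B nor Hitczenko's equivalence. The idea is that
the Laplace transform of $Ta$ is known exactly, so there is nothing to be
estimated from below by probabilistic means. A decomposition of $Ta$ bounds its
logarithm $\sum_k\ln\cosh\lambda a_k$ from above. Since $\ln\cosh$ is quadratic
near zero and linear at infinity, such a bound puts the small coefficients in
$l_2$ and the large ones in $l_1$, with the required norms.

We also prove the other two theorems of \cite{A1}. Let $E$ be a Banach lattice
of two-sided sequences containing $(\min(1,2^k))_k$. The space
$(X_0,X_1)^{\K}_E$ is defined by finiteness of the norm
$\|(\K(2^k,x;X_0,X_1))_k\|_E$. Up to equivalence of norms, every interpolation
space between $l_1$ and $l_2$ is of the form $(l_1,l_2)^{\K}_E$ (see \cite{Sp}
and \cite{BK}). This fact explains the scope of the next theorem but is not
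used in any proof.

\begin{theor}
If $F=(l_1,l_2)^{\K}_E$, then $X=(L_\infty,G)^{\K}_E$ is an r.i.s., and
$\|Ta\|_X\asymp\|a\|_F$ for $a\in l_2$.
\end{theor}

Here and below, an element outside a space is given infinite norm. Recall that
a Banach space $X$ with continuous inclusions $L_\infty\subset X\subset G$ is an
interpolation space between $L_\infty$ and $G$ if every linear operator bounded
in both of them is bounded in $X$. Such a space is determined by the Rademacher
series it contains.

\begin{theor}
Let $X_0$ and $X_1$ be interpolation spaces between $L_\infty$ and $G$. Suppose
that $\|Ta\|_{X_0}\asymp\|Ta\|_{X_1}$ for $a\in l_2$, or merely that $X_0$ and
$X_1$ contain the same functions $Ta$. Then $X_0=X_1$, with equivalent norms.
\end{theor}

\begin{center}
{\large\bf 2. Proofs}
\end{center}

We start from the classical identity
\begin{equation}\label{lap}
\int_0^1\cosh(\lambda Ta)\,ds=\prod_{k=1}^\infty\cosh\lambda a_k
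\qquad(a\in l_2,\ \lambda\in\mathbb R).
\end{equation}
For finite sums it follows by induction from
$\cosh(u+v)+\cosh(u-v)=2\cosh u\cosh v$. The partial sums are averages of $Ta$
over dyadic intervals and converge to $Ta$ almost everywhere. Hence Jensen's
inequality and Fatou's lemma give the two inequalities in the general case.

\begin{proof}[Proof of Theorem 1]
{\it The right inequality.} This part is standard. Let $\|c\|_2=1$, let
$\gamma$ be a standard Gaussian variable, and put $\sigma=\sqrt3/2$. Since
$\mathbb E\cosh\gamma v=e^{v^2/2}$ and $\cosh v\le e^{v^2/2}$, identity
(\ref{lap}) gives
$$
\int_0^1e^{3(Tc)^2/8}\,ds=\mathbb E\prod_k\cosh(\sigma\gamma c_k)
\le\mathbb E\,e^{3\gamma^2/8}=2 .
$$
Thus $\|Tc\|_{L_N}\le\sqrt{8/3}\,\|c\|_2$ for all $c\in l_2$. Applied to the
tails of $c$, this shows that $Tc\in G$. Together with (\ref{basic}), it gives
the right inequality in (\ref{main}).

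\smallskip
{\it The left inequality.} Let $Ta=g+h$, where $g\in L_\infty$ and $h\in G$.
If $t\le1$, then by (\ref{basic}) and (\ref{emb})
$$
\K_{1,2}(t,a)\le t\|a\|_2=t\|g+h\|_{L_2}\le\|g\|_{L_\infty}+t\|h\|_G ,
$$
which suffices. So let $t\ge1$, and take $u>\|h\|_G$ and $\lambda>0$. From
$\lambda|h|\le h^2/u^2+\lambda^2u^2/4$ we get
$$
\cosh(\lambda Ta)\le e^{\lambda|g|+\lambda|h|}
\le\exp\bigl(\lambda\|g\|_{L_\infty}+\lambda^2u^2/4\bigr)\,e^{h^2/u^2}.
$$
The last factor has integral at most $2$. Therefore, by (\ref{lap}),
\begin{equation}\label{up}
\sum_k\ln\cosh\lambda a_k\le\lambda\|g\|_{L_\infty}+\frac{\lambda^2u^2}4+\ln2 .
\end{equation}

Now truncate the coefficients: $c_k=\min(|a_k|,2/\lambda)\sign a_k$ and
$b=a-c$. With $v=\lambda|a_k|$ we have
$$
\lambda|b_k|+\frac{\lambda^2c_k^2}4=
\begin{cases}v^2/4,&v\le2,\\ v-1,&v\ge2.\end{cases}
$$
In both cases this is at most $\ln\cosh v$. Indeed,
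$e^{v^2/4}\le1+v^2/2\le\cosh v$ for $v\le2$, because $e^w\le1+2w$ on $[0,1]$,
while $e^{v-1}\le e^v/2\le\cosh v$ for all $v$. Summing over $k$, we obtain
\begin{equation}\label{low}
\lambda\|b\|_1+\frac{\lambda^2\|c\|_2^2}4\le\sum_k\ln\cosh\lambda a_k .
\end{equation}

Since $\lambda t\|c\|_2\le\lambda^2\|c\|_2^2/4+t^2$, inequalities (\ref{up}) and
(\ref{low}) yield
$$
\K_{1,2}(t,a)\le\|b\|_1+t\|c\|_2
\le\|g\|_{L_\infty}+\frac{\lambda u^2}4+\frac{t^2+\ln2}\lambda .
$$
We have $t^2+\ln2\le2t^2$, so the choice $\lambda=2\sqrt2\,t/u$ gives
$\K_{1,2}(t,a)\le\|g\|_{L_\infty}+\sqrt2\,tu$. It remains to let $u\to\|h\|_G$
and to take the infimum over all decompositions of $Ta$.
\end{proof}

\begin{proof}[Proof of Theorem 2]
Put $t=2^k$ in (\ref{main}) and take norms in the lattice $E$. The space $X$ is
an r.i.s.\ because $G$ is one and
$\K(t,x)=\inf_{\alpha\ge0}\{\alpha+t\|(|x|-\alpha)_+\|_G\}$.
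\end{proof}

Theorem 3 requires two more facts. In \cite{A1} they are deduced from general
theorems on $\K$-monotone and $\K_0$-complete couples and on reiteration. We
construct the required operator and sequence by hand, using two known devices.
The first is the Hahn--Banach argument for weighted $L_\infty$-spaces (cf.\
\cite{CP}). The second is the discretization of a concave function that goes
back to K.I.~Oskolkov (see \cite{J}, \cite{BK}).

\begin{prop}
Let $x,y\in G$ and $\K(n,y)\le C\K(n,x)$ for $n=1,2,\dots$ Then $y=Ux$ for some
linear operator $U$ bounded in $L_\infty$ and in $G$.
\end{prop}

\begin{proof}
Each $\K(n,\cdot)$ is a norm on $G$, and we may assume that $x,y\ne0$. Write
$y=g_n+h_n$ with $\|g_n\|_{L_\infty}+n\|h_n\|_G\le2\K(n,y)$. Almost everywhere
on the set where $|y|>2\K(n,y)$ we have $|h_n|>n\|h_n\|_G$. By Chebyshev's
inequality, this set has measure at most $2e^{-n^2}$. Let $w(s)$ be the least
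$n\ge1$ with $|y(s)|\le2\K(n,y)$. Then $\meas\{w>n\}\le2e^{-n^2}$, and hence
$w\in L_N$.

By the Hahn--Banach theorem there are linear functionals $\ell_n$ on $G$ with
$\ell_n(x)=\K(n,x)$ and $|\ell_n(z)|\le\K(n,z)$ for all $z\in G$. Define
$$
Uz(s)=\frac{\ell_n(z)}{\K(n,x)}\,y(s)\qquad\mbox{on the set }\{w=n\}.
$$
Then $Ux=y$ and
$$
|Uz(s)|\le2C\K(w(s),z)\le2C\min\{\|z\|_{L_\infty},\,w(s)\|z\|_G\}.
$$
Thus $U$ is bounded in $L_\infty$ and from $G$ to $L_N$. As $L_\infty$ is dense
in $G$, it follows that $U(G)\subset G$.
\end{proof}

\begin{prop}
For each $x\in G$ there is $a\in l_2$ such that
$$
2^{-3/2}\K(t,x)\le\K_{1,2}(t,a)\le4\K(t,x)\qquad\mbox{for all }t\ge1 .
$$
\end{prop}

\begin{proof}
Let $x\ne0$ and $f(t)=\K(t,x)$. This function is positive, continuous and
nondecreasing. The ratio $f(t)/t$ is nonincreasing, and it tends to $0$ as
$t\to\infty$ because $L_\infty$ is dense in $G$. Put $t_0=1$, and let $t_{j+1}$
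be the least $t>t_j$ for which
\begin{equation}\label{sparse}
f(t)\ge2f(t_j)\qquad\mbox{and}\qquad\frac{f(t)}t\le\frac{f(t_j)}{2t_j}.
\end{equation}
Clearly $t_{j+1}\ge2t_j$. If there is no such $t$, then $f<2f(t_j)$ everywhere.
In that case we stop, put $t_{j+1}=\infty$, and omit all terms with indices
greater than $j$ below.

Choose disjoint sets $I_j\subset\mathbb N$ with $n_j$ elements, where
$t_j^2\le n_j\le2t_j^2$. Let $a_k=f(t_j)/n_j$ for $k\in I_j$, and let $a_k=0$
outside these sets. The block of $a$ on $I_j$ has $l_1$-norm $f(t_j)$ and
$l_2$-norm at most $f(t_j)/t_j$. In particular, $a\in l_2$ by (\ref{sparse}).

Fix $t\ge1$ and find $j$ with $t_j\le t<t_{j+1}$. Measuring the blocks with
$i\le j$ in $l_1$ and the others in $l_2$, we get from (\ref{sparse})
$$
\K_{1,2}(t,a)\le\sum_{i\le j}f(t_i)+t\sum_{i>j}\frac{f(t_i)}{t_i}
\le2f(t_j)+2t\,\frac{f(t_{j+1})}{t_{j+1}}\le4f(t).
$$
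On the other hand, if $a=b+c$, then summation over $I_i$ gives
$f(t_i)\le\|b\|_1+\sqrt2\,t_i\|c\|_2$. Consequently,
\begin{equation}\label{block}
f(t_i)\min(1,t/t_i)\le\sqrt2\,\K_{1,2}(t,a)\qquad\mbox{for every }i .
\end{equation}
If $f(t)\le2f(t_j)$, use (\ref{block}) with $i=j$. Otherwise $t_{j+1}$ is
finite, and at this point the first inequality in (\ref{sparse}) is strict. By
minimality of $t_{j+1}$, the second is then an equality, so
$f(t)\le tf(t_j)/t_j=2tf(t_{j+1})/t_{j+1}$, and we use (\ref{block}) with
$i=j+1$. In either case $f(t)\le2^{3/2}\K_{1,2}(t,a)$.
\end{proof}

\begin{proof}[Proof of Theorem 3]
Let $x\in G$, and take $a$ from Proposition 2. By Theorem 1,
$\K(n,Ta)\asymp\K(n,x)$ for $n\ge1$. Proposition 1, applied in both directions,
shows that an interpolation space between $L_\infty$ and $G$ contains $x$ if
and only if it contains $Ta$. Hence $X_0$ and $X_1$ have the same elements.
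Their norms are equivalent by the closed graph theorem.
\end{proof}

\begin{center}
{\large\bf 3. Final remarks and examples}
\end{center}

\begin{rem}
The ingredients of the proof of Theorem 1 are familiar. Inequality (\ref{up})
is the usual bound for the Laplace transform of a subgaussian variable. The
function equal to $v^2/4$ for $|v|\le2$ and to $|v|-1$ for $|v|\ge2$ is a
multiple of P.J.~Huber's loss function \cite{Hu}, which is well known to be
comparable with $\ln\cosh v$. The constant $\sqrt{8/3}$ in the Khintchine
inequality for $L_N$ is due to G.~Peskir \cite{P}; for the Gaussian averaging,
see, for example, \cite{LZ}. There is also a link with the Riesz products used
in \cite{A2}: for independent signs $\varepsilon_k$, the normalized exponential
of $\lambda\sum a_k\varepsilon_k$ is $\prod(1+\varepsilon_k\tanh\lambda a_k)$.
The contribution of this note is the direct comparison of (\ref{up}) with
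(\ref{low}), which we have not met elsewhere as a proof of Theorem 1.
\end{rem}

\begin{rem}
The same comparison, made more carefully, gives
\begin{equation}\label{sharp}
\K_{1,2}(t,a)\le\K(t,Ta)\qquad(a\in l_2,\ t>0).
\end{equation}
We replace the coefficient $1/4$ in (\ref{up}) and (\ref{low}) by
$\theta=1/(4\ln2)$, and note that $\theta>(\ln2)/2>1/3$. Let $g$, $h$, $u$,
$\lambda$ be as in the proof of Theorem 1, and put $z=h/u$. We claim that
\begin{equation}\label{mom}
\int_0^1z^{2n}\,ds\le\theta^n\,\frac{(2n)!}{n!}\qquad(n=1,2,\dots).
\end{equation}
For $n=1$, Jensen's inequality bounds the integral by $\ln2<2\theta$. For
$n\ge2$, the inequality $z^{2n}\le(n/e)^ne^{z^2}$ bounds it by $2(n/e)^n$, and
$$
2(n/e)^n\le3^{-n}(2n)!/n! .
$$
The latter holds for $n=2$. On passing from $n$ to $n+1$, its left side is
multiplied by at most $n+1$, and its right side by $(4n+2)/3\ge n+1$. This
proves (\ref{mom}).

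Summing the Taylor series, we get
$\int_0^1\cosh\lambda h\,ds\le\exp(\theta\lambda^2u^2)$. (L.~Leskel\"a and
M.~Zhukov \cite{LZ} proved the sharp estimate of this kind, with $(\ln2)/2$ in
place of $\theta$; we do not need it.) Since
$\cosh\lambda(g+h)\le e^{\lambda|g|}\cosh\lambda h$, identity (\ref{lap}) gives
$$
\sum_k\ln\cosh\lambda a_k\le\lambda\|g\|_{L_\infty}+\theta\lambda^2u^2 .
$$

Next let $\tau=2\ln2$, $c_k=\min(|a_k|,\tau/\lambda)\sign a_k$, $b=a-c$, and
$v=\lambda|a_k|$. If $v\ge\tau$, then
$$
\lambda|b_k|+\theta\lambda^2c_k^2=v-\ln2\le\ln\cosh v .
$$
In particular, $\theta\tau^2\le\ln\cosh\tau$. The function
$v^{-2}\ln\cosh v=\int_0^1v^{-1}\tanh(sv)\,ds$ decreases, because $\tanh$ is
concave on $[0,\infty)$. So $\theta v^2\le\ln\cosh v$ for $v\le\tau$, and the
bound $\lambda|b_k|+\theta\lambda^2c_k^2\le\ln\cosh v$ holds for every $k$. Thus
$$
\|b\|_1+\theta\lambda\|c\|_2^2\le\|g\|_{L_\infty}+\theta\lambda u^2 .
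$$
Choose $\lambda=t/(2\theta u)$ and use $t\|c\|_2\le t\|c\|_2^2/(2u)+tu/2$. We
obtain $\|b\|_1+t\|c\|_2\le\|g\|_{L_\infty}+tu$, and (\ref{sharp}) follows.
\end{rem}

\begin{exam}
Let $a=(1,0,0,\dots)$ and $t\ge1$. Then $\K_{1,2}(t,a)=1$ and
$\K(t,Ta)\le\|r_1\|_{L_\infty}=1$. Hence the constant $1$ in (\ref{sharp})
cannot be improved.
\end{exam}

\begin{exam}
Suppose that $\K(t,Ta)\le D\,\K_{1,2}(t,a)$ for all $a$ and $t$. By (\ref{emb}),
$\K(t,x)=t\|x\|_G$ when $t\le\sqrt{\ln2}$, so $\|Ta\|_G\le D\|a\|_2$. Take for
$Ta$ the sums $n^{-1/2}(r_1+\dots+r_n)$. The central limit theorem and Fatou's
lemma give $\mathbb E\exp(\gamma^2/D^2)\le2$, that is, $D^2\ge8/3$ (cf.\
\cite{P}). Hence the right constant in (\ref{main}) cannot be improved either.
\end{exam}

\end{document}
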